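\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\title[Affine tube domains with Lorentzian boundary]{Classification of homogeneous affine tube domains with Lorentzian boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all affinely homogeneous domains in $\R^{n+1}$ ($n\ge2$) whose boundary contains a hypersurface with Lorentzian second fundamental form, and we classify the tubes over them up to biholomorphism. No assumption is made on the isotropy. For $n\ge4$ there are continuous families of inequivalent tubes, and the number of parameters grows quadratically with $n$.
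\end{abstract}

\maketitle

\section{Introduction}

Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP} realised all bounded homogeneous domains as Siegel domains. Much less is known about homogeneous domains without a bounded realisation. Penney \cite{P} developed a structure theory for the rational ones, among which are his nil-balls. In $\C^3$, Doubrov, Medvedev and The \cite{DMT} found the homogeneous Levi non-degenerate hypersurfaces whose symmetries have an open orbit.

In higher dimensions many examples are tubes. If a domain $\Omega\subset\R^{n+1}$ is homogeneous under affine transformations, then $D_\Omega=\Omega+i\R^{n+1}$ is holomorphically homogeneous, and its Levi form is given by the second fundamental form of $\p\Omega$. Starting from the list of hypersurfaces in \cite{EE}, Eastwood, Ezhov and Isaev \cite{EEI} classified such tubes in $\C^4$ when $\p\Omega$ contains a non-degenerate homogeneous hypersurface.

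Ezhov, Medvedev and Schmalz \cite{EMS} took up the problem in arbitrary dimension. They showed that in the definite case the hypersurface is a paraboloid. In the Lorentzian case, that is, signature $(n-1,1)$ up to sign, they assumed that the affine isotropy has dimension at least $\frac{(n-2)(n-3)}2$ and obtained seven local equations \cite[Theorem 2]{EMS}. These give finitely many CR structures in each dimension.

We remove the assumption on the isotropy. We also do not assume that the boundary is homogeneous, and we determine the domains globally. Put $m=n-2$ and write points of $\R^{n+1}$ as $(u,x,v,w)$, where $u,v,w\in\R$ and $x$ lies in Euclidean space $\R^m$. For a real matrix $E$ and $u>0$ let $u^E=e^{E\log u}$.

\begin{thm}\label{thm1}
Let $n\ge2$. A domain $\Omega\subset\R^{n+1}$ is affinely homogeneous and has in its boundary a $C^2$ hypersurface with Lorentzian second fundamental form if and only if it is affinely equivalent to $\{w>F\}$ or $\{w<F\}$, where $F$ is of one of the following types:
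\begin{enumerate}
\item $F=uv+|x|^2+u^3$;
\item $F=uv+|x|^2+u^2x_1+\alpha u^4$, where $\alpha\in\R$ and $n\ge3$;
\item $F=uv+|e^{uE}x|^2$, where
\[E^3=0,\qquad \im E\cap\im E^t=0;\]
\item $F=uv+|u^Ex|^2$ on the half-space $u>0$, where $E=S\oplus\frac12J$ with respect to an orthogonal splitting of $\R^m$ and
\[S^3=S,\qquad \im S\cap\im S^t=0,\qquad J^2=I.\]
\end{enumerate}
\end{thm}

Either summand in type (4) may be absent. The next theorem solves both equivalence problems for this list.

\begin{thm}\label{thm2}
\textup{(a)} Two domains of Theorem \ref{thm1} are affinely equivalent if and only if they have the same type, the same inequality sign (when $n\ge3$), and
\[
\tilde\alpha=\alpha\ \text{ in type (2)},\quad
\tilde E=c\,OEO^{-1}\ \text{ in type (3)},\quad
\tilde E=OEO^{-1}\ \text{ in type (4)},
\]
for some orthogonal matrix $O$ and real $c\ne0$.

\textup{(b)} The tubes over two of these domains are biholomorphic if and only if the domains are affinely equivalent, or have the same inequality sign and both belong to one of the following classes:
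\begin{itemize}
\item[(i)] type (1), type (2) with $\alpha=\frac1{12}$, and type (3) with $E=0$;
\item[(ii)] type (2) with $\alpha>\frac1{12}$;
\item[(iii)] type (2) with $\alpha<\frac1{12}$.
\end{itemize}
\end{thm}

The list of \cite{EMS} consists of the paraboloid, types (1) and (2), and the four hypersurfaces of type (4) with $E=\pm\frac12I$ or $E=\diag(\pm\frac12,0,\dots,0)$. The coincidences (i)--(iii) are known from \cite{EI,EEI,EMS}; Theorem \ref{thm2} shows that there are no others. As a result, moduli appear in every dimension beyond those covered by \cite{EEI}.

\begin{cor}\label{cor1}
Let $n\ge4$ and $r=\lfloor n/2\rfloor-1$. The tubes of type (4) in $\C^{n+1}$ include a family of pairwise non-biholomorphic homogeneous domains with $\lfloor r^2/2\rfloor+r$ real parameters.
\end{cor}

In $\C^5$ the bases of one such family are
\[
w>uv+u^2x_1^2+2c\,ux_1x_2+x_2^2,\quad u>0\qquad(0<c<1).
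\]

Two ideas come from \cite[Propositions 3 and 4]{EMS}: an open orbit forces a dilation in the isotropy of the boundary, and a non-zero cubic form leaves three possibilities for this dilation. In place of the moving frame computation of \cite{EMS} we grade the whole symmetry algebra by the dilation. A similar grading is used in conformal Lorentzian geometry by Alekseevsky and Galaev \cite{AG}, and types (3) and (4) resemble the two families of homogeneous plane waves in \cite{BO}. We do not treat other signatures (see Remark \ref{R:sign}) or tubes whose base is not affinely homogeneous.

Section \ref{S:dil} constructs the dilation. Section \ref{S:forms} solves the matrix problem that leads to types (3) and (4). Theorem \ref{thm1} is proved in Section \ref{S:Lor} and Theorem \ref{thm2} in Section \ref{S:hol}. In Section \ref{S:last} we compute the isotropy, prove Corollary \ref{cor1}, and decide which boundaries are homogeneous under a nilpotent group.

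\section{Dilations of the boundary}\label{S:dil}

Let $\Omega$ be an affinely homogeneous domain, and let $\h$ be the Lie algebra of affine vector fields whose flows preserve $\Omega$. Denote by $\h(q)$ the space of their values at $q$. We have $\h(q)=\R^{n+1}$ on $\Omega$. This fails at every point of $\p\Omega$, which is an invariant set with empty interior. Hence
\begin{equation}\label{e:comp}
\Omega\text{ is a connected component of }\{q\mid\h(q)=\R^{n+1}\}.
\end{equation}
In particular, $\Omega$ does not meet any hypersurface to which $\h$ is tangent.

The \emph{hyperbolic part} of a real linear operator acts on each generalised eigenspace by the real part of the eigenvalue. Like the semisimple and nilpotent parts, it is a polynomial in the operator and is compatible with the induced actions on tensors.

\begin{prop}\label{P:dil}
Suppose that $\p\Omega$ contains a $C^2$ hypersurface $\Gamma$ with Lorentzian second fundamental form. Then there are $p\in\Gamma$ and affine coordinates centred at $p$ with the following properties.
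\begin{itemize}
\item[(a)] Near $p$, $\p\Omega=\Gamma$ is the graph of an analytic function $w=F_2+F_3+\cdots$, where $F_k$ is homogeneous of degree $k$ and $F_2=uv+|x|^2$.
\item[(b)] $\h(p)=T_p\Gamma$.
\item[(c)] For some $\lambda\ge0$ the algebra $\h$ contains
\[\delta_\lambda=(1-\lambda)u\p_u+x\cdot\p_x+(1+\lambda)v\p_v+2w\p_w.\]
\end{itemize}
\end{prop}

\begin{proof}
The determinant of $n+1$ suitable fields from $\h$ is a non-zero polynomial $P$ vanishing on $\p\Omega$. Choose $p\in\Gamma$ where its order of vanishing $k$ is minimal. Some derivative $R$ of $P$ of order $k-1$ has $dR(p)\ne0$, and $R$ vanishes on $\Gamma$. Thus $\Gamma=\{R=0\}$ near $p$, and $P$ is the product of $R^k$ and an analytic function that is non-zero at $p$. So $\Gamma$ is analytic and equals $\p\Omega$ near $p$.

The affine normal lines of $\Gamma$ are transversal to $\Gamma$ and are preserved by affine symmetries \cite[Chapter II]{NS}. Projection along them is a submersion $\pi$ from a neighbourhood of $p$ to $\Gamma$, and $d\pi(X(q))=X(\pi(q))$ for $X\in\h$. Near $p$ the domain contains at least one side of $\Gamma$, so there is $q\in\Omega$ with $\pi(q)=p$. Now $\h(q)=\R^{n+1}$ gives (b). It also gives $T\in\h$ such that $T(q)$ is a non-zero vector along the normal line, and then $T(p)=0$.

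Take $p$ as the origin, $T_p\Gamma$ as the plane $w=0$, and the normal line as the $w$-axis. The field $T$ is linear and preserves this splitting, and we scale it so that $Tw=2w$. Tangency means that $TF_k=2F_k$ for all $k$. The hyperbolic part $\delta$ of $T$ satisfies the same equations. Moreover $[\delta,\h]\subset\h$, because $\operatorname{ad}\delta$ is a polynomial in $\operatorname{ad}T$. By \eqref{e:comp} the flow of $\delta$ preserves $\Omega$, so $\delta\in\h$.

On $T_p\Gamma$ the operator $\delta-I$ is diagonalisable and skew with respect to the Lorentzian form $F_2$. Either it vanishes, or it has two null eigenvectors with eigenvalues $\pm\lambda$ and vanishes on their orthogonal complement. After changing the sign of $w$ if necessary, an eigenbasis gives (a) and (c).
\end{proof}

We call the eigenvalues of $\delta_\lambda$ on functions and on vector fields \emph{weights}. The algebra $\h$ is the sum of its weight spaces. By (b), each of $\p_u,\p_{x_j},\p_v$ is the value at $p$ of a field in $\h$ of the same weight.

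\section{Two families of quadratic forms}\label{S:forms}

Let $Q(u)$ be a positive definite symmetric $m\times m$ matrix, analytic near $u_0$, with $Q(u_0)=I$.

\begin{dfn}
The function $Q$ is \emph{admissible} if every vector of $\R^m$ is the value at $u_0$ of an affine function $\xi(u)$ for which $Q(u)\xi(u)$ is also affine.
\end{dfn}

We need two cases, in both of which $Q=\gamma^t\gamma$:
\begin{align}
\gamma(u)&=e^{uE},\quad u\in\R,\quad u_0=0,&&E\text{ nilpotent};\label{e:par}\\
\gamma(u)&=u^{E},\quad u>0,\quad u_0=1,&&E\text{ diagonalisable over }\R.\label{e:hyp}
\end{align}
Since $E$ has real spectrum, $Q'(u_0)=E+E^t$ vanishes only for $E=0$. The substitution $y=\gamma\xi$ identifies the functions $\xi$ in the definition with the elements of
\[
\Y=\{y(u)\mid \gamma^{-1}y\text{ and }\gamma^ty\text{ are affine}\}.
\]
Both cases rest on the observation that
\begin{equation}\label{e:key}
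|y|^2=\langle\gamma^{-1}y,\gamma^ty\rangle\text{ is a polynomial of degree at most $2$ for }y\in\Y.
\end{equation}
Put $d=\dim(\ker E\cap\ker E^t)$.

\begin{prop}\label{P:par}
In case \eqref{e:par}, $Q$ is admissible if and only if $E^3=0$ and $\im E\cap\im E^t=0$. Then $\dim\Y=m+d$.
\end{prop}

\begin{proof}
Every $y\in\Y$ is a polynomial, so $y=b+uc$ by \eqref{e:key}. The second derivatives of $\gamma^{-1}y$ and $\gamma^ty$ vanish exactly when
\[
E^2b=2Ec,\qquad (E^t)^2b=-2E^tc,\qquad E^2c=0,\qquad (E^t)^2c=0.
\]
Admissibility means that this system has a solution $c$ for every $b$. The first and third equations then force $E^3=0$.

If $E^3=0$, the last two equations follow from the first two, which say that $2c-Eb\in\ker E$ and $2c+E^tb\in\ker E^t$. They are solvable if and only if $(E+E^t)b\in\ker E+\ker E^t=N^\perp$, where $N=\im E\cap\im E^t$. This holds for all $b$ if and only if $(E+E^t)N=0$. In that case $EN=E^tN\subset N$. But $E$ is nilpotent and is injective on $\im E^t\supset N$, so $N=0$. Conversely, $N=0$ suffices.

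For $b=0$ the system reads $Ec=E^tc=0$, which gives the dimension.
\end{proof}

\begin{prop}\label{P:hyp}
In case \eqref{e:hyp}, $Q$ is admissible if and only if $E=S\oplus\frac12J$ as in type (4). Then $\dim\Y=m+d$.
\end{prop}

\begin{proof}
Let $L_\mu=\ker(E-\mu)$ and $L'_\mu=\ker(E^t-\mu)$, so that $L_\mu\perp L'_\nu$ for $\mu\ne\nu$. Every $y\in\Y$ is a finite sum $\sum u^\mu y_\mu$ with real exponents. Decomposing into eigenvectors shows that such a sum lies in $\Y$ if and only if each $y_\mu$ lies in
\[
N_\mu=(L_\mu+L_{\mu-1})\cap(L'_{-\mu}+L'_{1-\mu}).
\]
By \eqref{e:key} applied to $u^\mu y_\mu$, we have $N_\mu=0$ unless $\mu\in\{0,\frac12,1\}$. So $Q$ is admissible if and only if $N_0+N_1+N_{1/2}=\R^m$.

Suppose this holds. Then the inclusions
\[
N_0+N_1\subset L_{-1}+L_0+L_1,\qquad N_{1/2}\subset L_{-1/2}+L_{1/2}
\]
are equalities, and so are the same inclusions with $L'$ in place of $L$. Hence the two summands are orthogonal, and $E=S\oplus\frac12J$ with $S^3=S$, $J^2=I$.

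For any $E$ of this form, $N_{1/2}$ is the whole second summand. Within the first summand,
\[
N_0^\perp=L'_1\oplus L_{-1},\qquad N_1^\perp=L'_{-1}\oplus L_1.
\]
Thus $Q$ is admissible if and only if the sum of $L_1,L_{-1},L'_1,L'_{-1}$ is direct, that is, $\im S\cap\im S^t=0$. Finally, $N_0\cap N_1=L_0\cap L'_0$ gives the dimension.
\end{proof}

\begin{lem}\label{L:rigid}
Let $Q,\tilde Q$ be both of the form \eqref{e:par} or both of the form \eqref{e:hyp}. If $B^*\tilde QB=Q$ for a constant complex matrix $B$, then $B$ is unitary and $\tilde EB=BE$.
\end{lem}

\begin{proof}
The matrix $\tilde\gamma B\gamma^{-1}$ is unitary, hence bounded. It is a polynomial on $\R$, or a finite sum of real powers on $(0,\infty)$, so it is constant. Evaluate it and its derivative at $u_0$.
\end{proof}

\section{Domains with Lorentzian boundary}\label{S:Lor}

We first list the symmetries of the hypersurfaces that are invariant under $\delta_1$. Here $u,x,v,w$ have weights $0,1,2,2$.

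\begin{lem}\label{L:fields}
Let $\rho=w-uv-\langle Q(u)x,x\rangle$, with $Q$ analytic and $Q(u_0)=I$. The affine vector fields tangent to $\rho=0$ are spanned by $\delta_1$ and the following fields, all of which annihilate $\rho$:
\begin{itemize}
\item in weight $-2$, $Y=\p_v+u\p_w$;
\item in weight $-1$, $Y_\xi=\xi(u)\cdot\p_x-2\langle r_1,x\rangle\p_v+2\langle r_0,x\rangle\p_w$, where $\xi$ is affine and $Q\xi=r_0+ur_1$;
\item in weight $0$, $X_{l,C}=l(u)\p_u-(Cx)\cdot\p_x-l_1v\p_v+l_0v\p_w$, where $l=l_0+l_1u$ and
\begin{equation}\label{e:ode}
lQ'=C^tQ+QC;
\end{equation}
\item in weight $1$, and only if $Q\equiv I$, $T_b=-2\langle b,x\rangle\p_u+v\,b\cdot\p_x$ with $b\in\R^m$.
\end{itemize}
\end{lem}

\begin{proof}
Tangency can be tested weight by weight, and affine fields have weights $-2,\dots,2$. A field $l(u)\p_v+\tilde l(u)\p_w$ of weight $-2$ is tangent when $\tilde l=ul$, and then $l$ is constant. A field $\xi\cdot\p_x+\langle a,x\rangle\p_v+\langle b,x\rangle\p_w$ of weight $-1$ is tangent when $2Q\xi=b-ua$.

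Modulo $\delta_1$, a field of weight $0$ is $l\p_u-(Cx)\cdot\p_x+(c_1v+c_2w)\p_v+c_3v\p_w$. The coefficient of $v$ in the tangency condition gives $c_3=l+c_1u+c_2u^2$. So the field is $X_{l,C}$, and the remaining terms give \eqref{e:ode}.

A non-zero field $\langle a,x\rangle\p_u+(vb+wc)\cdot\p_x$ of weight $1$ is tangent when, with $\xi=b+uc$,
\[
a=-2Q\xi,\qquad \langle a,x\rangle\langle Q'x,x\rangle+2\langle Qx,x\rangle\langle Qx,c\rangle=0.
\]
The first equation shows that $\xi$ vanishes nowhere and that $Q'\xi=-Qc$. Putting $x=\xi$ in the second gives $4\langle Q\xi,\xi\rangle\langle Q\xi,c\rangle=0$, so $\langle a,c\rangle=0$. Putting $x=c$ then gives $c=0$. Since $a\ne0$, it follows that $Q'=0$.

A field $(c_1v+c_2w)\p_u$ of weight $2$ is tangent only if it is zero, as one sees at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{1. The listed domains are homogeneous.}
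Put $\rho=w-F$, and let $\delta=\delta_\lambda$ with $\lambda=\frac13,\frac12,1,1$ for the four types respectively. Then $\delta\rho=2\rho$. Let $p=(u_0,0,0,0)$, where $u_0=1$ in type (4) and $u_0=0$ otherwise. The graph is Lorentzian at $p$. The function $\rho$ is annihilated by $Y$ and by the following fields:
\begin{equation}\label{e:trans}
\begin{aligned}
&\text{type (1):}&&\p_{x_j}+2x_j\p_w,\qquad \p_u-3u\p_v+v\p_w;\\
&\text{type (2):}&&\p_{x_j}+2x_j\p_w\ (j\ge2),\qquad \p_{x_1}-u\p_v+2x_1\p_w,\\
&&&\p_u-4\alpha u\p_{x_1}+(8\alpha-2)x_1\p_v+v\p_w;\\
&\text{type (3):}&&Y_\xi,\qquad X_{1,E};\\
&\text{type (4):}&&Y_\xi,\qquad X_{u,E}.
\end{aligned}
\end{equation}
At points with $u=u_0$ these fields and $Y$ span $\ker d\rho$; in types (3) and (4) this follows from Propositions \ref{P:par} and \ref{P:hyp}. The last field of each type moves any point to $u=u_0$. So the fields generate a group that is transitive on each level set of $\rho$. Together with the flow of $\delta$, it is transitive on $\{\rho>0\}$ and on $\{\rho<0\}$.

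For the converse, take $p$, $F=F_2+F_3+\cdots$ and $\lambda$ from Proposition \ref{P:dil}. The function $F$ has weight $2$.

\textbf{2. The case $\lambda\ne1$.}
A cubic monomial of degree $i$ in $u$ and $j$ in $v$ has weight $3-\lambda(i-j)$. If $F_3\ne0$, then $\lambda=\frac13$ or $\lambda=\frac12$. For $\lambda=\frac13$ the only non-quadratic monomial of weight $2$ is $u^3$. For $\lambda=\frac12$ they are $u^2x_j$ and $u^4$. An orthogonal change of $x$ and a substitution $(u,v)\mapsto(cu,v/c)$ bring $F$ to type (1) or (2).

If $F_3=0$, the cubic form of $\Gamma$ vanishes at $p$, and hence near $p$ by Proposition \ref{P:dil}(b). A non-degenerate hypersurface with vanishing cubic form is part of a non-degenerate quadric (the Maschke--Pick--Berwald theorem \cite[Chapter II, \S4]{NS}). Write it as $w=F_2+w\ell+cw^2$, with $\ell$ linear in $u,x,v$. From $F_3=0$ we get $\ell=0$. Then $F_4=cF_2^2$, which has weight $4$, so $c=0$. Thus $F=F_2$ is of type (3) with $E=0$.

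In all these cases $\h$ is tangent to the entire graph by analyticity, so $\Omega$ lies on one side of it. If $\lambda<1$, all coordinates have positive weight. The flow of $\delta_\lambda$ then spreads a one-sided neighbourhood of $p$ over the whole side, and $\Omega$ is that side.

If $\lambda>1$, then $F=F_2$. The tangent affine fields are spanned by
\[
\p_u+v\p_w,\qquad \p_{x_j}+2x_j\p_w,\qquad \p_v+u\p_w,
\]
of weights $\lambda-1$, $-1$, $-1-\lambda$, and by $\R\delta_\lambda\oplus\gso(F_2)$, which has weights $0,\pm\lambda$. The two sets of weights are disjoint, so Proposition \ref{P:dil}(b) puts the displayed fields in $\h$. Again $\Omega$ is a whole side.

\textbf{3. The case $\lambda=1$.}
Now $F=a(u)v+\langle Q(u)x,x\rangle$ with $a(0)=0$, $a'(0)=1$, $Q(0)=I$. The algebra $\h$ contains a field $(1+\kappa u)\p_v+\kappa'u\p_w$, whose tangency gives $a=u/(1+\kappa u)$. The equation of $\Gamma$ becomes
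\[
w=u(v-\kappa w)+(1+\kappa u)\langle Q(u)x,x\rangle.
\]
Taking $v-\kappa w$ as the new $v$ does not change $\delta_1$. So we may assume $a=u$ and apply Lemma \ref{L:fields}.

By Proposition \ref{P:dil}(b), $Q$ is admissible. In particular it is rational, being a quotient of two affine matrix functions. Also, $\h$ contains some $X_{l,C}$ with $l(0)=1$. Denote by $\mathcal C$ the operator $P\mapsto C^tP+PC$ on symmetric matrices.

Suppose first that $\h$ contains a field $X_{1,C}$. By \eqref{e:ode}, $Q=e^{u\mathcal C}I$ is entire, so it is a polynomial. Hence $I$ is annihilated by a power of $\mathcal C$, and therefore by the semisimple part of $\mathcal C$. Thus $Q=e^{uE^t}e^{uE}$, where $E$ is the nilpotent part of $C$. By Proposition \ref{P:par}, $F$ is of type (3).

Otherwise, the functions $l$ that occur in $\h$ are the multiples of a single $1+ku$ with $k\ne0$. No $T_b\ne0$ lies in $\h$, because the $\p_u$-coefficient of $[[Y,T_b],T_b]$ is the non-zero constant $-2|b|^2$. So $\h$ is tangent to the hyperplane $1+ku=0$, and $\Omega$ does not meet it. Take $1+ku$, $v/k$, $w+v/k$ as the new $u,v,w$. The equation and $\delta_1$ keep their form, now with $u_0=1$ and $\Omega\subset\{u>0\}$, and $\h$ contains a field $X_{u,C}$.

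Substituting the Laurent series $Q=\sum Q_ju^j$ at $0$ into \eqref{e:ode} gives $\mathcal CQ_j=jQ_j$. These equations persist when $C$ is replaced by its hyperbolic part $E$. So $uQ'=E^tQ+QE$ and $Q=u^{E^t}u^E$. By Proposition \ref{P:hyp}, $F$ is of type (4).

In both cases $\Omega$ lies on one side of the graph, as before. The flow of $\delta_1$ shows that $\Omega$ contains all points of this side with $u$ near $u_0$. The flow of $X_{1,C}$, respectively $X_{u,C}$, then shows that $\Omega$ is the whole side.
\end{proof}

\section{Holomorphic equivalence of the tubes}\label{S:hol}

Let $\Omega$ be one of the domains in Theorem \ref{thm1}, with $p$ and $\delta$ as in the first step of its proof. Let $(U,Z,V,W)$ be the complex coordinates with real parts $(u,x,v,w)$. We regard $\delta$ as a holomorphic field. The tube $M$ over the graph of $F$ is homogeneous under affine automorphisms of $D_\Omega$. It is called \emph{spherical} if it is locally equivalent to a hyperquadric. A tilde marks the objects attached to a second domain, and $\Pi$ denotes the half-plane $\Re U>0$.

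\begin{lem}\label{L:ext}
Let $\hat D_\Omega=\C^{n+1}$ in types (1)--(3) and $\hat D_\Omega=\Pi\times\C^n$ in type (4). Every biholomorphism $D_\Omega\to D_{\tilde\Omega}$ extends to a biholomorphism $\hat D_\Omega\to\hat D_{\tilde\Omega}$ that maps $M$ onto $\tilde M$. In particular, if $\Omega$ is of type (4), then so is $\tilde\Omega$.
\end{lem}

\begin{proof}
Fix a point at which $F$ is defined and a small $\epsilon>0$. At the two points $(u\pm\epsilon,x,v\mp t,w\mp ut)$ the function $w-F$ equals $\epsilon t+O(1)$ as $|t|\to\infty$. So $\hat D_\Omega$ is the convex hull of $D_\Omega$. By Bochner's theorem \cite[Theorem 2.5.10]{H}, every holomorphic function $f$ on $D_\Omega$ extends to $\hat D_\Omega$. The extension takes no new value $c$, since $1/(f-c)$ would also extend. Hence the map and its inverse extend to mutually inverse maps between the hulls, in which $M$ and $\tilde M$ are the boundaries of the domains. The last claim follows from Liouville's theorem.
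\end{proof}

We use three standard results.
\begin{itemize}
\item The term $F_{22}$ of the Chern--Moser normal form at a point is a quartic form on the complex tangent space. If a local equivalence induces the map $\Lambda$ on this space and multiplies the Levi form by $c$, then $\tilde F_{22}\circ\Lambda=cF_{22}$. For $n\ge2$ the hypersurface is spherical if and only if $F_{22}$ vanishes at every point \cite{CM}.
\item Taking $2$-jets identifies the group of germs of automorphisms of an analytic Levi non-degenerate hypersurface fixing a point with a real algebraic subgroup of the jet group \cite[Theorem 4 and the discussion following it]{BER}.
\item The maximal $\R$-split tori of a real linear algebraic group are conjugate under its real points \cite[\S15]{Bo}.
\end{itemize}

\begin{lem}\label{L:conj}
Let $M$ and $\tilde M$ be locally equivalent. Suppose that either $\tilde M$ is not spherical, or $M$ is of type (3) or (4) and $\tilde M$ is of type (3) with $\tilde E=0$. Then there is a local equivalence $\Phi$ with $\Phi(p)=\tilde p$ and $\Phi_*\delta=\tilde\delta$.
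\end{lem}

\begin{proof}
By homogeneity we may assume $\Phi(p)=\tilde p$. The real algebraic group $G=\Aut(\tilde M,\tilde p)$ acts faithfully on the $2$-jets of holomorphic functions at $\tilde p$. Both $\tilde\delta$ and $\Phi_*\delta$ act there diagonalisably with real eigenvalues, so each is tangent to a maximal $\R$-split torus. Let $\ga$ be the Lie algebra of such a torus with $\tilde\delta\in\ga$. Composing $\Phi$ with an element of $G$, we may assume $\Phi_*\delta\in\ga$.

An element of $\ga$ acts on the complex tangent space $H$ as $sI+A$, where $s\in\R$ and $A\in\mathfrak u(n-1,1)$ is diagonalisable with real eigenvalues. It acts on $\C^{n+1}/H$ as $2s$. If $s=0$ and $A=0$, all its eigenvalues on jets vanish, so it is zero. Since $\mathfrak u(n-1,1)$ has real rank one, $\dim\ga\le2$.

If $\dim\ga=2$, some element has $s=1$, $A=0$. Its flow gives $e^{4t}F_{22}=e^{2t}F_{22}$ at $\tilde p$, and by homogeneity $\tilde M$ is spherical. So for non-spherical $\tilde M$ we have $\ga=\R\tilde\delta$. Both fields have $s=1$, and hence they are equal.

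In the remaining case we can choose $\ga=\R\delta_0+\R\delta_1$. Comparing eigenvalues gives $\Phi_*\delta=\delta_{\pm1}$. The automorphism $U\leftrightarrow V$ of $\tilde M$ exchanges $\delta_{-1}$ and $\delta_1$.
\end{proof}

From now on we take $2W-UV$ as the new $W$. This preserves $\delta$ and turns $2(w-uv)$ into $\Re(W-\bar UV)$. In types (3) and (4) the hypersurface $M$ is the zero set of
\[
\varrho=\Re\bigl(W-\bar UV-Z^tQ(u)Z\bigr)-Z^*Q(u)Z,\qquad u=\Re U.
\]

\begin{prop}\label{P:hol}
Let $M,\tilde M$ be of types (3) or (4), and let $\Phi$ be a local equivalence with $\Phi(p)=\tilde p$ and $\Phi_*\delta=\tilde\delta$. Then either $E=\tilde E=0$, or the types agree and $E,\tilde E$ are related as in Theorem \ref{thm2}(a).
\end{prop}

\begin{proof}
\textbf{1. Transformation laws.}
The components of $\Phi$ have weights $0,1,2,2$:
\begin{align*}
\tilde U&=\phi(U),&\tilde W&=a_1W+a_2V+Z^tf_1Z,\\
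\tilde Z&=AZ,&\tilde V&=a_3W+a_4V+Z^tf_2Z,
\end{align*}
with all coefficients holomorphic in $U$. We have $\tilde\varrho\circ\Phi=\kappa\varrho$, where $\kappa\ne0$ is real and of weight $0$, hence a function of $U,\bar U$. The coefficients of $W$ and $V$ give
\[
\kappa=a_1-\bar\phi a_3,\qquad \bar U\kappa=\bar\phi a_4-a_2.
\]
Treat $U$ and $\bar U$ as independent variables. Fixing $U$ and dividing, we see that $\phi$ is fractional linear. Normalise its denominator $\chi(U)$ by $\phi'=\chi^{-2}$. Both $\bar\chi\kappa$ and $\bar U\bar\chi\kappa$ are affine in $\bar U$, so $\bar\chi\kappa$ is holomorphic. The real function $|\chi|^2\kappa$ is therefore a constant $r$.

The Hermitian terms in $Z$ give $A^*\tilde Q(\Re\phi)A=\kappa Q$. So $r>0$, and $B=\chi A/\sqrt r$ satisfies
\begin{equation}\label{e:herm}
Q(u)=B^*\tilde Q(\Re\phi)B.
\end{equation}
The holomorphic quadratic terms in $Z$ show that $Q(u)-\bar\chi\chi^{-1}B^t\tilde Q(\Re\phi)B$ is affine in $\bar U$. Differentiate twice in $\bar U$, using the identity $(\chi\cdot f\circ\phi)''=\chi^{-3}f''\circ\phi$. This gives
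\begin{equation}\label{e:sym}
Q''(u)=\chi^{-1}\bar\chi^{-3}B^t\tilde Q''(\Re\phi)B.
\end{equation}
Finally, polarising \eqref{e:herm} gives, for every $\zeta$ near $u_0$,
\begin{equation}\label{e:pol}
B(U)=\tilde Q\Bigl(\frac{\phi(U)+\overline{\phi(\zeta)}}2\Bigr)^{-1}\bigl(B(\zeta)^*\bigr)^{-1}Q\Bigl(\frac{U+\bar\zeta}2\Bigr).
\end{equation}
The matrices $Q^{\pm1}$ are polynomials in type (3) and Laurent polynomials in type (4). In particular, $B$ is rational.

\textbf{2. An invariant metric.}
Put $K_1=(Q^{-1}Q')'$ and $K_2=Q^{-1}Q''$. Computing $\p_{\bar U}(Q^{-1}\p_UQ)$ from \eqref{e:herm}, and combining \eqref{e:sym} with the conjugate of \eqref{e:herm}, we find
\[
K_1=|\phi'|^2B^{-1}\tilde K_1B,\qquad K_2=\chi^{-1}\bar\chi^{-3}\bar B^{-1}\tilde K_2B.
\]
Both $K_i$ are real and self-adjoint with respect to $Q$, so we can define $\nu=(\tr K_1^2+\tr K_2^2)^{1/2}$. Writing $K_2^2=K_2\bar K_2$, we obtain
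\[
\nu(u)=|\phi'|^2\,\tilde\nu(\Re\phi).
\]
In type (3) we have $Q(u+s)=\gamma(s)^tQ(u)\gamma(s)$, so $\nu$ is constant. In type (4) we have $Q(su)=\gamma(s)^tQ(u)\gamma(s)$, so $\nu$ is a constant multiple of $u^{-2}$. At $u_0$ we have $K_2-K_1=(E+E^t)^2$, so $\nu=0$ exactly when $E=0$.

We may therefore assume that $E$ and $\tilde E$ are both non-zero. Then $\phi$ is a local isometry between the metrics $\nu|dU|^2$ and $\tilde\nu|dU|^2$. These are flat in type (3) and have constant negative curvature in type (4). So the types agree.

It now suffices to prove the required relation with a unitary matrix in place of $O$. Indeed, if a unitary $g$ intertwines two real matrices, it also intertwines their transposes. So does $\Re g+s\operatorname{Im}g$, which is invertible for some real $s$, and hence so does the orthogonal factor in its polar decomposition.

\textbf{3. Type (4).}
The two curvatures are equal, so $\phi\in\Aut(\Pi)$. The identity \eqref{e:herm} continues to $\Pi$, and shows that the rational matrix $B$ has no poles there and is invertible.

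For Hermitian matrix functions on $\Pi$, write $h_1\sim h_2$ if $h_1=B_1^*h_2B_1$ with $B_1$ holomorphic and invertible. With $h=Q(\Re U)$ we have $h\sim\tilde h\circ\phi$. Consider the group
\[
\mathcal G=\{\psi\in\Aut(\Pi)\mid h\circ\psi\sim h\}.
\]
It contains the stabiliser $\mathcal P=\{U\mapsto sU+it\}$ of $\infty$. The same is true for $\tilde h$, so $\mathcal G$ also contains $\phi^{-1}\mathcal P\phi$. The subgroup $\mathcal P$ is maximal, since $\Aut(\Pi)$ is doubly transitive on the boundary circle. Thus either $\phi\in\mathcal P$ or $\mathcal G=\Aut(\Pi)$. In both cases $\phi\in\mathcal G$, and so $h\sim\tilde h$.

Hence \eqref{e:herm} and \eqref{e:pol} hold with $\phi=\mathrm{id}$ and a new $B$. By \eqref{e:pol} the only possible finite pole of $B$ is $-\bar\zeta$. As $\zeta$ can vary, $B$ is a polynomial. By \eqref{e:herm} it is unitary on the line $\Re U=1$, so it is constant. Lemma \ref{L:rigid} gives $\tilde E=BEB^{-1}$.

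\textbf{4. Type (3).}
Here $\phi=aU$ with $a\in\C\setminus\{0\}$. Composing $\Phi$ with $(U,V)\mapsto(U/|a|,|a|V)$ replaces $\tilde E$ by $|a|\tilde E$, so we may assume $|a|=1$. By \eqref{e:pol}, $B$ is a polynomial. The matrix
\[
g=e^{\Re(aU)\tilde E}B(U)e^{-uE}
\]
is polynomial in $U,\bar U$ and unitary by \eqref{e:herm}. So it is the constant $B(0)$. The equation $\p_{\bar U}g=0$ and its adjoint give
\[
\tilde E=a\,gEg^{-1},\qquad \tilde E^t=\bar a\,gE^tg^{-1}.
\]

It remains to remove the factor $a$. Since $Q''(0)=E^2+2E^tE+(E^t)^2$, equation \eqref{e:sym} at $U=0$ reads
\[
E^2+2E^tE+(E^t)^2=R\bigl(a^2E^2+2E^tE+\bar a^2(E^t)^2\bigr),
\]
where $R$ is a scalar multiple of $g^tg=\bar g^{-1}g$. As $E$ and $\tilde E$ are real, both $g$ and $\bar g$ map $\im E\subset\C^m$ onto $\im\tilde E$. So $R$ preserves $\im E$, and likewise $\im E^t$. These two spaces intersect trivially, and the components in $\im E^t$ give
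\[
2(R-I)E^tE=(I-\bar a^2R)(E^t)^2.
\]
The left side vanishes on $\ker E$ and the right side on $\ker E^t$. These kernels span $\C^m$, so both sides are zero. Thus $R=I$ on $\im E^tE=\im E^t$, and $(1-\bar a^2)(E^t)^2=0$.

If $a=\pm1$ we are done. Otherwise $E^2=0$. Then the unitary operator equal to $a$ on $\im E$ and to $1$ on its orthogonal complement conjugates $E$ to $aE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The equivalences in (a) are given by $x\mapsto Ox$ and by rescaling $u,v$. For $n=2$ the two sides are exchanged by $(u,w)\mapsto(-u,-w)$ in type (1), and by $(v,w)\mapsto(-v,-w)$ in types (3) and (4).

We recall the equivalences (i)--(iii). A term $\Re(f_1+\bar Uf_2)$ in the defining function, with $f_1,f_2$ holomorphic polynomials in $U,Z$, can be absorbed into $W$ and $V$. Modulo such terms,
\[
2|x|^2\equiv|Z|^2,\qquad u^3\equiv0,\qquad 2u^2x_1\equiv\tfrac12\Re(\bar U^2Z_1),\qquad 2u^4\equiv\tfrac34|U|^4.
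\]
So type (1) and the case $E=0$ give the quadric $\Re(W-\bar UV)=|Z|^2$. In type (2), taking $Z_1+U^2/4$ as the new $Z_1$ gives
\begin{equation}\label{e:wink}
\Re(W-\bar UV)=|Z|^2+\tfrac34\bigl(\alpha-\tfrac1{12}\bigr)|U|^4.
\end{equation}
Rescaling $U,V$ makes the last coefficient $0$ or $\pm1$. All these changes are polynomial automorphisms of $\C^{n+1}$ that respect the inequality sign.

Conversely, let two of the tubes be biholomorphic. By Lemma \ref{L:ext}, $M$ and $\tilde M$ are equivalent by a map that matches the domains. For $n\ge3$ the signature of the Levi form then shows that the inequality signs agree.

Equation \eqref{e:wink} is in Chern--Moser normal form, with $F_{22}$ its quartic term, so it is not spherical for $\alpha\ne\frac1{12}$. Types (3) and (4) with $E\ne0$ are not spherical either, by the second case of Lemma \ref{L:conj} and Proposition \ref{P:hol}. The spherical cases are therefore class (i) and type (4) with $E=0$, and Lemma \ref{L:ext} separates these two.

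In the non-spherical case Lemma \ref{L:conj} shows that $\delta$ and $\tilde\delta$ have the same eigenvalues. So either both domains are of type (2), or both are of types (3) or (4). In the first case the transformation law of $F_{22}$, in which $c>0$ because $n\ge3$, preserves the sign of $\alpha-\frac1{12}$. In the second case Proposition \ref{P:hol} applies. This proves (b).

Affine equivalences lift to the tubes, so it remains to prove (a) within the classes (i)--(iii). By homogeneity we may assume that an affine equivalence of the graphs fixes $0$. It preserves the tangent plane and the affine normal, which is the $w$-axis because $F_3$ is trace-free. Hence $\tilde F_k\circ\Lambda=cF_k$ for all $k$, with $\Lambda$ linear and $c\ne0$. The cubic terms $0$, $u^3$, $u^2x_1$ separate the types. In type (2) they force $u\circ\Lambda=au$ and $x_1\circ\Lambda=bx_1$ with $a^2b=c$. The covector $x_1$ is not null for $F_2$, so $b^2=c$. Thus $c=a^4$, and the quartic terms give $\tilde\alpha=\alpha$.
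\end{proof}

\section{Isotropy, moduli and nil-balls}\label{S:last}

\begin{prop}\label{P:iso}
Let $\Omega$ be of type (3) or (4) with $E\ne0$. The affine isotropy group of a point of $\Omega$ has dimension
\[
\dim(\ker E\cap\ker E^t)+\dim\{C\in\gso_m\mid CE=EC\}.
\]
\end{prop}

\begin{proof}
We count the fields in Lemma \ref{L:fields}. There are none of weight $1$. The negative weights contribute $1+m+d$ dimensions, by Propositions \ref{P:par} and \ref{P:hyp}. Weight $0$ is spanned by $\delta_1$, the field $X_{1,E}$ or $X_{u,E}$, and the fields $X_{l,C}$ with $l=k(u-u_0)$.

For the latter, \eqref{e:ode} and its derivative at $u_0$ show that $C$ is skew and $kQ'(u_0)=[Q'(u_0),C]$. Multiplying by $Q'(u_0)\ne0$ and taking the trace gives $k=0$. By Lemma \ref{L:rigid} applied to $e^{sC}$, equation \eqref{e:ode} is then equivalent to $CE=EC$. All these fields preserve $\Omega$. Subtracting $\dim\Omega=m+3$ gives the formula.
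\end{proof}

Write $E=0\oplus E'$, where $E'$ acts on the orthogonal complement $\R^k$ of $\ker E\cap\ker E^t$. The dimension in Proposition \ref{P:iso} is at most
\[
d+\binom d2+\binom k2=\binom m2-d(k-1).
\]
It reaches $\binom m2=\frac{(n-2)(n-3)}2$ exactly when $E'$ is scalar and either $d=0$ or $k=1$. The only non-zero scalars allowed in Theorem \ref{thm1} are $\pm\frac12$. This recovers the last four hypersurfaces of \cite[Theorem 2]{EMS}.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $S$ range over the diagonalisable $2r\times2r$ matrices with eigenvalues $1,-1,0$ of multiplicities $\lceil r/2\rceil,\lfloor r/2\rfloor,r$. If $m$ is odd, add the block $J=(1)$. These matrices form a manifold of dimension $3r^2-\lceil r^2/2\rceil$. The spaces $\im S$ and $\ker S=(\im S^t)^\perp$ can be any two complementary $r$-planes, so the condition $\im S\cap\im S^t=0$ defines a non-empty open subset. The compact group $O(2r)$ acts on it, and the space of principal orbits is a manifold of dimension at least
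\[
3r^2-\lceil r^2/2\rceil-r(2r-1)=\lfloor r^2/2\rfloor+r.
\]
By Theorem \ref{thm2}, a local section gives the required family.
\end{proof}

The boundary of a nil-ball is homogeneous under a nilpotent group. In \cite{EEI,EMS} this property was shown to fail for particular domains of type (4). We can now decide it for the whole list.

\begin{thm}
The tube over a domain from Theorem \ref{thm1} has a nilpotent group of holomorphic automorphisms acting transitively on $M$ if and only if the domain is of type (1), (2) or (3).
\end{thm}

\begin{proof}
In types (1)--(3), order the variables as $u,x,v,w$, using in type (3) a basis of $\R^m$ in which $E$ is strictly lower triangular. In $Y$ and in the fields \eqref{e:trans}, the coefficient of each partial derivative depends only on earlier variables. Together with the imaginary translations, these fields generate a unipotent group that is transitive on $M$.

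In type (4), every automorphism extends to $\Pi\times\C^n$, and by Liouville's theorem it induces an automorphism of $\Pi$. A nilpotent group transitive on $M$ would give a transitive nilpotent subgroup of $\Aut(\Pi)\cong PSL_2(\R)$. Such a subgroup centralises a non-trivial element. These centralisers are one-dimensional, which is a contradiction.
\end{proof}

\begin{rem}\label{R:sign}
A list for all signatures would have to account for every affinely homogeneous domain $\Delta\subset\R^q$, with no condition on $\p\Delta$. Indeed, for $n\ge2q$ consider
\[
\{w>\langle u,v\rangle+|x|^2,\ u\in\Delta\}\subset\R^q\times\R^{n-2q}\times\R^q\times\R.
\]
An automorphism $u\mapsto Au+b$ of $\Delta$ lifts by $v\mapsto(A^t)^{-1}v$, $w\mapsto w+\langle A^{-1}b,v\rangle$. The fields $\p_{v_i}+u_i\p_w$, $\p_{x_j}+2x_j\p_w$ and $x\cdot\p_x+2v\cdot\p_v+2w\p_w$ are transitive on the fibres over $\Delta$. So this domain is affinely homogeneous, and its boundary contains a hypersurface of signature $(n-q,q)$. The construction is a variant of the dual tube domains of Baues \cite{Ba}.
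\end{rem}

\end{document}
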